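\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ssym}{\mathcal S_{\mathrm{sym}}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Cartan subalgebras for abelian self-similar actions]{Cartan subalgebras for self-similar actions of abelian groups}
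\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable abelian group $G$ act self-similarly on a row-finite graph $E$ without sources. We prove that $\cO_{G,E}$ has a Cartan subalgebra whenever the path groupoid is Hausdorff, and so for every pseudo-free action. This removes both dynamical hypotheses from the existence theorem that Archey, Duwenig, Hua, McCormick, Norton and Yang proved for $G=\Z$ and finite $E$. The subalgebra is obtained by Pontryagin duality and need not contain the usual diagonal. We also determine exactly when the algebra of their symmetric cycline subgroupoid lies in a Cartan subalgebra. For $G=\Z$ and finite $E$ we find all the non-Hausdorff actions for which our construction succeeds. A Katsura algebra on two vertices shows that the Hausdorff hypothesis cannot simply be omitted.
\end{abstract}

\maketitle

\section{Introduction}

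Exel and Pardo \cite{EP} attached a $C^*$-algebra $\cO_{G,E}$ to each self-similar action of a group $G$ on a directed graph $E$. Their class contains the algebras of self-similar groups \cite{Nek} and the Katsura algebras \cite{Kat}, for which $G=\Z$. It also contains the crossed products $C^*(E)\rtimes G$ by graph automorphisms, which come from the \emph{genuine} actions, those with $g|_e=g$ for all $g$ and $e$. The algebra $\cO_{G,E}$ is the $C^*$-algebra of an ample groupoid $\cG_{G,E}$ over the infinite path space $E^\infty$. This groupoid is Hausdorff for pseudo-free actions, and genuine actions are pseudo-free.

A \emph{Cartan subalgebra} is a regular maximal abelian subalgebra which contains an approximate unit and is the range of a faithful conditional expectation. By Renault's theorem \cite{Ren08}, finding one amounts to finding a twisted model over an effective Hausdorff \'etale groupoid. Every classifiable simple $C^*$-algebra has a Cartan subalgebra \cite{Li}, and even a $C^*$-diagonal \cite{ES}. Without simplicity, existence fails already among homogeneous algebras \cite{LR}. The algebra $\cO_{G,E}$ is often not simple and $\cG_{G,E}$ is often not effective, so these results leave the existence problem for $\cO_{G,E}$ open.

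Earlier work looked for Cartan subalgebras among the algebras of subgroupoids of $\cG_{G,E}$. Li and Yang \cite{LY} used the interior of the isotropy for locally faithful actions on strongly connected graphs. The closest work to ours is by Archey, Duwenig, Hua, McCormick, Norton and Yang \cite{ADHMNY}, who introduced the \emph{symmetric cycline subgroupoid} $\ssym$. For a pseudo-free action of $G=\Z=\langle a\rangle$ on a finite graph, \cite[Theorem~3]{ADHMNY} says that $C^*_r(\ssym)$ is Cartan under the following two conditions.
\begin{enumerate}
\item[(A)] For every $g\in G$, every infinite path is $g$-generic or $g$-rare. Equivalently, the interior of $\Fix(g)=\{x\in E^\infty:g\cdot x=x\}$ is closed.
\item[(B)] If $C$ is a cycle without entrance and $\langle a^p\rangle$ is the stabilizer of $r(C)$, then $a^p|_C\ne a^{\pm p}$.
\end{enumerate}
Condition (B) is partly relaxed in \cite[Appendix~B]{ADHMNY}. Condition (A) is used in all the existence results of that paper, which leaves open how to find a Cartan subalgebra without it, even for genuine actions.

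We show that neither condition is needed for existence. We also allow any abelian group and infinite graphs, and we weaken pseudo-freeness. For finite paths $\mu=\mu_1\cdots\mu_n$ and $\nu=\nu_1\cdots\nu_n$, write $\nu\sim\mu$ if $r(\nu)=r(\mu)$ and $\nu_i\in G\cdot\mu_i$ for all $i$. When $G$ is abelian, put
\begin{equation}\label{eq:Delta}
\Delta(\mu,k)=\sum_{\nu\sim\mu}s_\nu u_ks_\nu^*
\qquad(\mu\in E^*,\ k\in G,\ k\cdot s(\mu)=s(\mu)).
\end{equation}

\begin{mainthm}[Theorem~\ref{thm:cartan}, Proposition~\ref{prop:formula}]\label{main1}
Let $(G,E)$ be a self-similar graph, where $G$ is countable and $E$ is countable, row-finite and source-free. If the vertex stabilizers are abelian and $\cG_{G,E}$ is Hausdorff, then $\cO_{G,E}$ has a Cartan subalgebra $\cD$.

When $G$ is abelian, $\cD$ is the relative commutant of the elements \eqref{eq:Delta}. If also $E$ is finite and every cycle has an entrance, these elements generate $\cD$.
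\end{mainthm}

In particular, $C^*(E)\rtimes G$ has a Cartan subalgebra for every action of a countable abelian group by automorphisms of such a graph.

The proof replaces $E^\infty$ by a bundle $X$ of compact abelian groups over the path space of the quotient graph $G\backslash E$. This bundle carries a shift, and the problem becomes to show that each set of $n$-periodic points has closed interior. Hausdorffness of $\cG_{G,E}$ makes the bundle projection open, which confines these interiors to isolated fibres. Within a fibre the $n$-periodic points form a closed subgroup, and a subgroup is either open or has empty interior.

The next theorem shows that a new subalgebra was unavoidable. It also identifies the exact role of (A) and (B).

\begin{mainthm}[Section~\ref{sec:sym}]\label{main2}
Let $(G,E)$ be pseudo-free, with $G$ countable abelian and $E$ finite and source-free. Let $\cM$ be the relative commutant of $C^*_r(\ssym)$ in $\cO_{G,E}$. The following are equivalent:
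\begin{enumerate}
\item Condition \textup{(A)} holds;
\item $\cM$ is a Cartan subalgebra;
\item some Cartan subalgebra contains $C^*_r(\ssym)$.
\end{enumerate}
In that case $\cM$ is the only Cartan subalgebra as in \textup{(3)}, and for torsion-free $G$ it is the algebra of the centralizer of $\ssym$ in $\Iso(\cG_{G,E})^\circ$. For $G=\Z$, the algebra $C^*_r(\ssym)$ is itself Cartan if and only if \textup{(A)} and \textup{(B)} both hold.
\end{mainthm}

One would like to drop Hausdorffness from Theorem~\ref{main1} too, since $\cD$ is maximal abelian without it. This is possible for many actions, but not for all. Let $G=\Z$. We call a cycle $C$ \emph{exceptional} if it has an entrance and there is $g\ne1$ such that $g\cdot C=C$, $g|_C=g$, and every path in $r(C)E^\infty\setminus\{C^\infty\}$ has a prefix $\mu$ with $g\cdot\mu=\mu$ and $g|_\mu=1$.

\begin{mainthm}[Section~\ref{sec:nonH}]\label{main3}
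Let $(\Z,E)$ be any self-similar graph with $E$ finite and source-free. Then $\cD$ is a Cartan subalgebra of $\cO_{\Z,E}$ if and only if there is no exceptional cycle. There is such a self-similar graph, with two vertices and three edges, for which $\cO_{\Z,E}$ has no Cartan subalgebra at all.
\end{mainthm}

We do not decide which graphs with an exceptional cycle have a Cartan subalgebra other than $\cD$.

\subsection*{Structure of the paper}
Section~\ref{sec:pre} collects the background. Section~\ref{sec:dual} constructs $X$ and the resulting groupoid model. For Katsura algebras this is essentially Katsura's original description by topological graphs of circles \cite{Kat,KatIV}. Related constructions on a single compact group are due to Cuntz and Vershik \cite{CV} and McCann \cite{McC}. Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in Sections~\ref{sec:cartan}, \ref{sec:sym} and~\ref{sec:nonH} respectively.

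\subsection*{Notation and standing assumptions}
The acting group is countable, discrete and written multiplicatively, and $\Z=\langle a\rangle$. Graphs are countable, and every vertex receives a finite nonzero number of edges. A path $e_1e_2\cdots$ satisfies $s(e_i)=r(e_{i+1})$, and a cycle is a finite path of positive length with equal range and source. We write $vE^n$ for the paths of length $n\le\infty$ with range $v$, and $x(0,n)$ for the prefix of $x$ of length $n$. The interior of a set $Y$ is $Y^\circ$, and $\cG(x)$ is the isotropy group of a groupoid $\cG$ at a unit $x$.

\section{Preliminaries}\label{sec:pre}

\subsection{Self-similar graphs}
A self-similar graph $(G,E)$ consists of an action of $G$ on $E$ by graph automorphisms and a map $G\times E^1\to G$, $(g,e)\mapsto g|_e$, such that
\[
(gh)|_e=g|_{h\cdot e}\,h|_e,\qquad g|_e\cdot s(e)=g\cdot s(e).
\]
These data extend to paths by $g|_v=g$, $g\cdot(e\mu)=(g\cdot e)(g|_e\cdot\mu)$ and $g|_{e\mu}=(g|_e)|_\mu$. We say that $g$ \emph{strongly fixes} $\mu$ if $g\cdot\mu=\mu$ and $g|_\mu=1$. The action is \emph{pseudo-free} if no $g\ne1$ strongly fixes a path.

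The algebra $\cO_{G,E}$ is universal for a Cuntz--Krieger $E$-family $\{p_v,s_e\}$ and a unitary representation $u$ of $G$ by multipliers, subject to
\[
u_gp_v=p_{g\cdot v}u_g,\qquad u_gs_e=s_{g\cdot e}u_{g|_e};
\]
see \cite{EP,EPS}. It is the closed span of the elements $s_\mu u_gs_\nu^*$ with $s(\mu)=g\cdot s(\nu)$. Such an element has degree $|\mu|-|\nu|$ for the gauge action of $\T$.

\subsection{The path groupoid}
The groupoid $\cG_{G,E}$ consists of arrows $[\mu,g,\nu;x]$ from $\nu x$ to $\mu(g\cdot x)$, with the identifications
\[
[\mu,g,\nu;ex]=[\mu(g\cdot e),g|_e,\nu e;x].
\]
The sets $\cZ(\mu,g,\nu)=\{[\mu,g,\nu;x]:x\in s(\nu)E^\infty\}$ form a basis of compact open bisections, and $c[\mu,g,\nu;x]=|\mu|-|\nu|$ is a continuous cocycle. For pseudo-free actions of abelian groups on finite graphs, $\cO_{G,E}=C^*_r(\cG_{G,E})$ by \cite[Theorem~9.6, Corollary~10.18]{EP}.

By \cite[Theorem~12.2]{EP} and \cite[Theorem~4.2]{EPS}, $\cG_{G,E}$ is Hausdorff exactly when the following holds. This is the only form in which Theorem~\ref{main1} uses Hausdorffness.
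\begin{enumerate}
\item[(H)] For each $g\in G$ and $v\in E^0$, the set of paths with range $v$ that are strongly fixed by $g$ has finitely many minimal elements in the prefix order.
\end{enumerate}

\subsection{The interior of the isotropy}
Let $\cG$ be a second countable, locally compact Hausdorff \'etale groupoid. We view elements of $C^*_r(\cG)$ as continuous functions on $\cG$, multiplied by convolution.

\begin{thm}[{\cite[Proposition~II.4.7]{Ren80}; \cite[Proposition~4.1, Theorem~4.3, Corollary~4.5]{BNRSW}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item An element of $C^*_r(\cG)$ commutes with $C_0(\cG^{(0)})$ if and only if it vanishes outside $\Iso(\cG)^\circ$.
\item If $\Iso(\cG)^\circ$ is closed, restriction of functions is a faithful conditional expectation onto $C^*_r(\Iso(\cG)^\circ)$.
\item Suppose that some continuous cocycle $\cG\to\Z$ is injective on every isotropy group. Then $C^*_r(\Iso(\cG)^\circ)$ is maximal abelian. It is Cartan if and only if $\Iso(\cG)^\circ$ is closed.
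\end{enumerate}
\end{thm}

Functions supported on a bundle of abelian groups commute. So in the situation of (3), part (1) shows that $C^*_r(\Iso(\cG)^\circ)$ is the relative commutant of $C_0(\cG^{(0)})$.

Let $\sigma$ be a local homeomorphism of a second countable, locally compact Hausdorff space $X$. Its Deaconu--Renault groupoid is
\[
\cH(X,\sigma)=\{(\xi,m-n,\eta):m,n\ge0,\ \sigma^m\xi=\sigma^n\eta\}.
\]
The middle coordinate, called the degree, is a cocycle as in (3). Put $\Per_n=\{\xi:\sigma^n\xi=\xi\}$. The next lemma is a version of a criterion of Brown, Li and Yang \cite[Theorem~3.6]{BLY}.

\begin{lem}\label{lem:DR}
Let $\cH=\cH(X,\sigma)$. Then $\Iso(\cH)^\circ$ is closed if and only if $\Per_n^\circ$ is closed for all $n\ge1$. If all the sets $\Per_n^\circ$ are empty, then $\Iso(\cH)^\circ=X$.
\end{lem}

\begin{proof}
The isotropy is closed, and its degree zero part is the clopen unit space. By inversion it suffices to consider degrees $n\ge1$. The isotropy of degree $n$ is covered by the open bisections
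\[
B=\{(\xi,n,\eta):\xi,\eta\in U,\ \sigma^{m+n}\xi=\sigma^m\eta\},
\]
where $m\ge0$ and $U$ is an open set on which $\sigma^{m+n}$ is injective. The source map carries $B\cap\Iso(\cH)$ onto $U\cap\sigma^{-m}(\Per_n)$. As $\sigma^m$ is continuous and open, the source map carries $B\cap\Iso(\cH)^\circ$ onto $U\cap\sigma^{-m}(\Per_n^\circ)$. This proves sufficiency and the last assertion. Taking $m=0$ shows that $\Per_n^\circ$ is the preimage of $\Iso(\cH)^\circ$ under the continuous map $\xi\mapsto(\xi,n,\xi)$ on the closed set $\Per_n$. This proves necessity.
\end{proof}

\section{The dual shift and a new model for $\cO_{G,E}$}\label{sec:dual}

Write $H_v$ and $H_e$ for the stabilizers of a vertex $v$ and an edge $e$. In this section and the next, every $H_v$ is abelian. We do not assume (H) in this section.

\subsection{The dual shift}
Choose a set $F^0$ of representatives of the orbits in $E^0$, and write $\bar w$ for the representative of $w$. Choose $t_w\in G$ with $t_w\cdot\bar w=w$, taking $t_w=1$ for $w\in F^0$. Choose a set $F^1$ of representatives of the orbits in $E^1$ whose ranges lie in $F^0$. With range map $r$ and source map $d(e)=\overline{s(e)}$, this gives a copy $F$ of the quotient graph. A path in $E$ is a \emph{lift} of a path in $F$ if corresponding edges lie in the same orbits. For $v\in F^0$ we have
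\begin{equation}\label{eq:orbits}
vE^1=\bigsqcup_{e\in vF^1}H_v\cdot e.
\end{equation}
In particular $n_e=[H_{r(e)}:H_e]$ is finite. Each $e\in F^1$ determines a homomorphism
\[
\phi_e\colon H_e\to H_{d(e)},\qquad \phi_e(h)=t_{s(e)}^{-1}\,h|_e\,t_{s(e)}.
\]

\begin{defn}
Let $X$ be the space of sequences $\xi=(\xi_0,e_1,\xi_1,e_2,\dots)$ such that $e_1e_2\cdots\in F^\infty$, $\xi_{i-1}\in\widehat H_{r(e_i)}$, and
\begin{equation}\label{eq:compat}
\xi_{i-1}(h)=\xi_i(\phi_{e_i}(h))\qquad(i\ge1,\ h\in H_{e_i}),
\end{equation}
with the product topology. The \emph{dual shift} $\sigma\colon X\to X$ deletes $\xi_0$ and $e_1$. The projection $\rho\colon X\to F^\infty$ forgets the characters.
\end{defn}

For a finite path $\alpha$ in $F$, possibly a vertex, $X_\alpha=\rho^{-1}(\alpha F^\infty)$ is compact, open and metrizable. For $y\in F^\infty$, the fibre $X_y=\rho^{-1}(y)$ is a compact abelian group. Characters of $H_e$ extend to $H_{r(e)}$, so $\sigma$ maps $X_e$ onto $X_{d(e)}$. This map is the quotient by the free action of the finite group $H_e^\perp\subseteq\widehat H_{r(e)}$ on the coordinate $\xi_0$. It is therefore an $n_e$-fold covering, and $\sigma$ is a local homeomorphism.

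Put $\cH=\cH(X,\sigma)$. To account for the vertices outside $F^0$, let $\widetilde\cH$ be the reduction of the product groupoid $(E^0\times E^0)\times\cH$ to the clopen set of units $\widetilde X=\{(w,\xi):\xi\in X_{\bar w}\}$. Denote the matrix units on $\ell^2(E^0)$ by $\varepsilon_{w,w'}$. Then $C^*_r(\widetilde\cH)$ is the closed span of the spaces
\[
\varepsilon_{w,w'}\otimes 1_{X_{\bar w}}C^*_r(\cH)1_{X_{\bar w'}}.
\]

\begin{thm}\label{thm:model}
There is an isomorphism $\Phi\colon\cO_{G,E}\to C^*_r(\widetilde\cH)$.
\end{thm}

\subsection{The isomorphism}
For $v\in F^0$ and $h\in H_v$, define $W_v(h)\in C(X_v)$ by $W_v(h)(\xi)=\xi_0(h)$. For $e\in F^1$, let $T_e$ be $n_e^{-1/2}$ times the indicator function of the compact open set $\{(\xi,1,\sigma\xi):\xi\in X_e\}$.

\begin{lem}\label{lem:relations}
The elements $W_v(h)$ and $T_e$ generate $C^*_r(\cH)$. For $e\in vF^1$ they satisfy
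\begin{gather}
T_e^*T_e=1_{X_{d(e)}},\qquad W_v(h)T_e=T_eW_{d(e)}(\phi_e(h))\quad(h\in H_e),\label{eq:rel1}\\
\sum_{h\in H_v/H_e}W_v(h)\,T_e\,b\,T_e^*\,W_v(h)^*=1_{X_e}\cdot(b\circ\sigma)\quad(b\in C(X_{d(e)})).\label{eq:rel2}
\end{gather}
\end{lem}

\begin{proof}
The first identity in \eqref{eq:rel1} counts the sheets of $\sigma|_{X_e}$, and the second is \eqref{eq:compat}. The function $T_ebT_e^*$ equals $n_e^{-1}b(\sigma\xi)$ at the points $(\xi,0,\eta)$ with $\xi,\eta\in X_e$ and $\sigma\xi=\sigma\eta$, and vanishes elsewhere. At such a point $\xi_0\overline{\eta_0}$ is a character of $H_v/H_e$. Its sum over this group is $n_e$ if $\xi=\eta$ and $0$ otherwise. This gives \eqref{eq:rel2}.

By \eqref{eq:rel2} and induction, the generated algebra contains the functions
\begin{equation}\label{eq:b}
b_{\alpha,k}(\xi)=\begin{cases}\xi_{|\alpha|}(k),&\xi\in X_\alpha,\\0,&\xi\notin X_\alpha,\end{cases}
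\qquad(\alpha\in F^*,\ k\in H_{d(\alpha)}).
\end{equation}
So it contains $C_0(X)$, by the Stone--Weierstrass theorem. Let $T_\alpha$ be the product of the $T_e$ along $\alpha$, with $T_v=1_{X_v}$. Then $T_\alpha T_\beta^*$ is a positive multiple of the indicator function of
\[
\{(\xi,|\alpha|-|\beta|,\eta):\xi\in X_\alpha,\ \eta\in X_\beta,\ \sigma^{|\alpha|}\xi=\sigma^{|\beta|}\eta\}.
\]
Restricting $\xi$ and $\eta$ to open sets on which $\sigma^{|\alpha|}$ and $\sigma^{|\beta|}$ are injective gives open bisections that cover $\cH$. Every compactly supported continuous function on one of these has the form $bT_\alpha T_\beta^*b'$ with $b,b'\in C_c(X)$. Such functions span $C_c(\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
\emph{Construction.} For $w\in E^0$, $g\in G$ and $e\in F^1$, put
\[
P_w=\varepsilon_{w,w}\otimes1_{X_{\bar w}},\quad
U_g=\sum_{w}\varepsilon_{g\cdot w,w}\otimes W_{\bar w}(t_{g\cdot w}^{-1}gt_w),\quad
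S_e=\varepsilon_{r(e),s(e)}\otimes T_e.
\]
The sum converges strictly, $U$ is a unitary representation by multipliers, and $U_gP_w=P_{g\cdot w}U_g$. By \eqref{eq:rel1}, $S_e^*S_e=P_{s(e)}$ and $U_hS_e=S_eU_{h|_e}$ for $h\in H_e$. Since $(gh)|_e=g|_eh|_e$ for such $h$, the formula
\[
S_{g\cdot e}=U_gS_eU_{g|_e}^*
\]
defines $S_f$ unambiguously for every $f\in E^1$. The two axioms of a self-similar graph give $U_gS_f=S_{g\cdot f}U_{g|_f}$ and $S_f^*S_f=P_{s(f)}$. For $v\in F^0$, the relation $P_v=\sum_{f\in vE^1}S_fS_f^*$ follows from \eqref{eq:orbits} and from \eqref{eq:rel2} with $b=1$. Conjugation by $U_{t_w}$ gives it at every other vertex $w$. The universal property now yields $\Phi$.

\emph{Surjectivity.} The range of $\Phi$ contains $U_{t_w}P_{\bar w}=\varepsilon_{w,\bar w}\otimes1_{X_{\bar w}}$. It also contains $U_hP_v=\varepsilon_{v,v}\otimes W_v(h)$ and $S_eU_{t_{s(e)}}=\varepsilon_{r(e),d(e)}\otimes T_e$ for $v\in F^0$, $h\in H_v$ and $e\in F^1$. These generate $C^*_r(\widetilde\cH)$ by Lemma~\ref{lem:relations}.

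\emph{Injectivity at a vertex.} For $v\in F^0$, let $\pi_v\colon C(\widehat H_v)=C^*(H_v)\to\cO_{G,E}$ send $h$ to $u_hp_v$. Its range $B_v$ is identified with $C(\Sigma_v)$ for a closed set $\Sigma_v\subseteq\widehat H_v$. We claim that for each $\chi\in\Sigma_v$ there are $e\in vF^1$ and $\psi\in\Sigma_{d(e)}$ such that $\chi$ agrees with $\psi\circ\phi_e$ on $H_e$.

Suppose not. For each $e\in vF^1$, choose $f_e\in C(\widehat H_e)=C^*(H_e)\subseteq C^*(H_v)$ that equals $1$ at the restriction of $\chi$ and vanishes on the compact set $\widehat\phi_e(\Sigma_{d(e)})$. For a path $\mu$ put $z_\mu=s_\mu u_{t_{s(\mu)}}$. Since $u_hz_e=z_eu_{\phi_e(h)}$ for $h\in H_e$, we have
\[
\pi_v(f_e)z_e=z_e\,\pi_{d(e)}(f_e\circ\widehat\phi_e)=0.
\]
Let $f=\prod_ef_e$. As $B_v$ is commutative and $p_v=\sum_e\sum_{h\in H_v/H_e}u_hz_ez_e^*u_h^*$, we get $\pi_v(f)=0$. This contradicts $f(\chi)=1$ and proves the claim.

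Iterating the claim shows that every $\chi\in\Sigma_v$ equals $\xi_0$ for some $\xi\in X_v$. For $f\in C(\widehat H_v)$, the element $\Phi(\pi_v(f))$ is $\varepsilon_{v,v}$ tensored with the function $\xi\mapsto f(\xi_0)$. So $\Phi$ is injective on $B_v$.

\emph{Injectivity.} The map $\Phi$ intertwines the gauge action with the circle action given by the degree. It therefore suffices to prove injectivity on the fixed-point algebra. That algebra is the closure of the union of the algebras
\[
\cF_n=\overline{\operatorname{span}}\{s_\mu u_gs_\nu^*:|\mu|=|\nu|=n\},
\]
which increase with $n$ by the Cuntz--Krieger relation. If $b\in\cF_n$ and $|\mu|=|\nu|=n$, then $z_\mu^*bz_\nu$ lies in $B_v$ for $v=\overline{s(\mu)}$. If $\Phi(b)=0$, all these elements vanish by the previous step. Finite sums of the projections $z_\mu z_\mu^*$ form an approximate unit of $\cF_n$, so $b=0$. Thus $\Phi$ is isometric on every $\cF_n$, and hence on the closure of their union.
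\end{proof}

\subsection{The subalgebra $\cD$}
Let $\cD_0=\Phi^{-1}(C_0(\widetilde X))$, and let $\cD$ be its relative commutant in $\cO_{G,E}$.

\begin{prop}\label{prop:criterion}
The algebra $\cD$ is maximal abelian. It is Cartan if and only if $\Per_n^\circ$ is closed in $X$ for all $n\ge1$. If all these sets are empty, then $\cD=\cD_0$.
\end{prop}

\begin{proof}
The degree is injective on the isotropy groups of $\widetilde\cH$. The isotropy of $\widetilde\cH$ lies in the clopen set $\bigsqcup_w\{(w,w)\}\times\cH|_{X_{\bar w}}$, and on each piece it is that of $\cH$. Apply Theorem~\ref{thm:known} and Lemma~\ref{lem:DR}.
\end{proof}

\begin{prop}\label{prop:formula}
If $G$ is abelian, then $\cD_0$ is generated by the elements \eqref{eq:Delta}. In particular, $\cD$ does not depend on the choice of representatives.
\end{prop}

\begin{proof}
Stabilizers are now constant along orbits. The functions \eqref{eq:b} generate $C_0(X)$, so it suffices to show that
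\[
\Phi(\Delta(\mu,k))=\varepsilon_{r(\mu),r(\mu)}\otimes b_{\alpha,k}
\]
whenever $\mu$ is a lift of $\alpha$. For $|\mu|=0$ this is the definition of $U_k$. We have $u_g\Delta(\mu,k)u_g^*=\Delta(g\cdot\mu,k)$, and $U_g(\varepsilon_{w,w}\otimes b)U_g^*=\varepsilon_{g\cdot w,g\cdot w}\otimes b$ for $b\in C(X_{\bar w})$. So in the inductive step we may assume that $\mu=e\mu'$ with $e\in F^1$. Then
\[
\Delta(\mu,k)=\sum_{h\in H_{r(e)}/H_e}u_hs_e\,\Delta(\mu',k)\,s_e^*u_h^*,
\]
and \eqref{eq:rel2} completes the induction.
\end{proof}

\section{Cartan subalgebras for $\cO_{G,E}$}\label{sec:cartan}

We now prove the existence theorem. Together with Proposition~\ref{prop:formula}, it gives Theorem~\ref{main1}.

\begin{thm}\label{thm:cartan}
If the vertex stabilizers are abelian and \textup{(H)} holds, then $\cD$ is a Cartan subalgebra of $\cO_{G,E}$. If also $E$ is finite and every cycle has an entrance, then $\cD=\cD_0$.
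\end{thm}

Of the intermediate results below, only Proposition~\ref{prop:open} uses (H).

\subsection{Openness of the bundle projection}
For a path $\alpha=e_1\cdots e_n$ in $F$, let $\phi_\alpha=\phi_{e_n}\circ\cdots\circ\phi_{e_1}$, defined on the largest subgroup of $H_{r(\alpha)}$ where it makes sense. For $y\in vF^\infty$ put
\[
N_y=\bigcup_{n\ge1}\ker\phi_{y(0,n)}.
\]
The union is increasing, so $N_y$ is a subgroup of $H_v$. For each $h\in H_v$, the set $\{y\in vF^\infty:h\in N_y\}$ is open.

\begin{lem}\label{lem:fibre}
For $y\in vF^\infty$, the set $\{\xi_0:\xi\in X_y\}$ is the annihilator $N_y^\perp\subseteq\widehat H_v$.
\end{lem}

\begin{proof}
One inclusion follows by iterating \eqref{eq:compat}. For the other, write $y=ey'$, so that $N_y=\phi_e^{-1}(N_{y'})$. Given $\xi_0\in N_y^\perp$, the formula
\[
\phi_e(h)k\mapsto\xi_0(h)\qquad(h\in H_e,\ k\in N_{y'})
\]
is therefore a well-defined character of the subgroup $\phi_e(H_e)N_{y'}$. Extend it to a character $\xi_1$ of $H_{d(e)}$. Then $\xi_1\in N_{y'}^\perp$, and \eqref{eq:compat} holds for $i=1$. Repeating this step constructs a point of $X_y$.
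\end{proof}

\begin{lem}\label{lem:lift}
Every $y\in vF^\infty$ has a lift $x\in vE^\infty$ such that, for all $n\ge1$, the group $\ker\phi_{y(0,n)}$ consists of the elements that strongly fix $x(0,n)$.

If $G$ is abelian and $\mu$ is any lift of $\alpha\in F^*$, then $\phi_\alpha$ is the map $h\mapsto h|_\mu$ on the stabilizer of $\mu$. So in that case every lift $x$ has the stated property.
\end{lem}

\begin{proof}
Write $y=e_1e_2\cdots$, and define $g_0=1$, $x_i=g_{i-1}\cdot e_i$ and $g_i=g_{i-1}|_{e_i}\,t_{s(e_i)}$. Then $r(x_{i+1})=g_i\cdot d(e_i)=s(x_i)$, so $x=x_1x_2\cdots$ is a lift of $y$. We show by induction that $h\in H_v$ lies in the domain of $\phi_{y(0,i)}$ exactly when it fixes $x(0,i)$, and that in this case
\[
h|_{x(0,i)}\,g_i=g_i\,\phi_{y(0,i)}(h).
\]
For $i=0$, with $\phi_v$ the identity, this is clear. Suppose that $h$ fixes $\mu=x(0,i-1)$ and that $h|_\mu g_{i-1}=g_{i-1}k$, where $k=\phi_{y(0,i-1)}(h)$. Then $h|_\mu$ fixes $x_i$ if and only if $k\in H_{e_i}$. In that case, restricting both sides to $e_i$ gives $h|_{\mu x_i}\,g_{i-1}|_{e_i}=g_{i-1}|_{e_i}\,k|_{e_i}$. Right multiplication by $t_{s(e_i)}$ completes the induction.

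If $G$ is abelian, then $H_{g\cdot e}=H_e$. Restricting $hg=gh$ to $e$ gives $h|_{g\cdot e}=h|_e=\phi_e(h)$ for $h\in H_e$, and the second assertion follows.
\end{proof}

\begin{prop}\label{prop:open}
If \textup{(H)} holds, then $\rho\colon X\to F^\infty$ is an open map.
\end{prop}

\begin{proof}
Fix $v\in F^0$ and $h\in H_v$. By (H), there is $n\ge1$ such that every path with range $v$ that is strongly fixed by $h$ has a strongly fixed prefix of length at most $n$. By Lemma~\ref{lem:lift}, for $y\in vF^\infty$ we have $h\in N_y$ if and only if $h\in\ker\phi_{y(0,n)}$. So $y\mapsto1_{N_y}(h)$ is locally constant.

Let $m_y$ be the Haar probability measure of $N_y^\perp$, viewed as a measure on $\widehat H_v$. Its Fourier transform is $1_{N_y}$, so $y\mapsto m_y$ is weak$^*$ continuous. Hence, for every open $\Omega'\subseteq\widehat H_v$, the set
\begin{equation}\label{eq:lsc}
\{y\in vF^\infty:N_y^\perp\cap\Omega'\ne\emptyset\}=\{y\in vF^\infty:m_y(\Omega')>0\}
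\end{equation}
is open.

For $\alpha\in F^n$, let $Y_\alpha$ be the compact group of tuples $(\xi_0,\dots,\xi_n)$ that satisfy \eqref{eq:compat} along $\alpha$. The sets $Z=\{\xi\in X_\alpha:(\xi_0,\dots,\xi_n)\in\Omega\}$, with $\Omega\subseteq Y_\alpha$ open, form a basis of $X$. The last coordinate map $Y_\alpha\to\widehat H_{d(\alpha)}$ is a continuous surjective homomorphism of compact groups, so it sends $\Omega$ to an open set $\Omega'$. By Lemma~\ref{lem:fibre},
\[
\rho(Z)=\{\alpha y:y\in d(\alpha)F^\infty,\ N_y^\perp\cap\Omega'\ne\emptyset\},
\]
which is open by \eqref{eq:lsc}.
\end{proof}

\subsection{Periodic points}
Fix $n\ge1$. Each point of $\Per_n$ lies in a fibre $X_y$, where $y=\alpha^\infty$ and $\alpha$ is a cycle of length $n$ in $F$. For such $y$ put
\[
O_y=\Per_n^\circ\cap X_y.
\]
Each $X_v$ contains only finitely many of these fibres, and they are closed and disjoint. So each $O_y$ is open in $X$, and $\Per_n^\circ$ is closed if and only if every $O_y$ is closed.

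\begin{lem}\label{lem:periodic}
Suppose that $O_y\ne\emptyset$. Then $\Per_n\cap X_y$ is a clopen subgroup of $X_y$, and $n_e=1$ for every edge $e$ of $y$. If moreover $y$ is isolated in $F^\infty$, then $O_y$ is closed.
\end{lem}

\begin{proof}
The map $\sigma^n$ restricts to a continuous endomorphism of $X_y$. Its fixed points form a closed subgroup $K=\Per_n\cap X_y$. This subgroup contains $O_y$, so it is open in $X_y$ and has finite index. The kernel of $\sigma^{jn}|_{X_y}$ meets $K$ trivially and has order $(n_{e_1}\cdots n_{e_n})^j$, where $\alpha=e_1\cdots e_n$. This order is at most $[X_y:K]$ for every $j$, so all $n_{e_i}$ equal $1$. If $y$ is isolated, then $X_y$ is open in $X$, and so $O_y=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
If $O_y\ne\emptyset$, then $\{y\}=\rho(O_y)$ is open by Proposition~\ref{prop:open}, so $O_y$ is closed by Lemma~\ref{lem:periodic}. Thus every $\Per_n^\circ$ is closed, and $\cD$ is Cartan by Proposition~\ref{prop:criterion}.

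Now let $E$ be finite, and suppose that some $O_y$ is nonempty. Since $y=\alpha^\infty$ is isolated, $\alpha$ has no entrance in $F$. By Lemma~\ref{lem:periodic} and \eqref{eq:orbits}, each vertex of $E$ lying over $\alpha$ receives exactly one edge, whose source again lies over $\alpha$. Following these edges produces a cycle without entrance in $E$. If there is no such cycle, all $\Per_n^\circ$ are therefore empty, and $\cD=\cD_0$.
\end{proof}

\section{Cartan subalgebras containing $C^*_r(\ssym)$}\label{sec:sym}

This section proves Theorem~\ref{main2}, so $G$ is abelian, $E$ is finite and the action is pseudo-free. Write $\cG=\cG_{G,E}$ and $\cI=\Iso(\cG)^\circ$. Let $G_v$ be the group of elements that fix $vE^\infty$ pointwise. As in \cite[Section~3]{ADHMNY}, $\cS=\ssym$ is the union of the sets $\cZ(\mu,g,\mu)$ with $g\in G_{s(\mu)}$. Equivalently, $\cS=\cI\cap c^{-1}(0)$, so $\cS$ is an open normal subgroupoid. The group $\cS(x)$ is the direct limit of the groups $G_v$ along the vertices of $x$, under the restriction maps. It is therefore abelian, and torsion-free if $G$ is.

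The following facts are in \cite[Section~5]{ADHMNY}. We include the short proofs.

\begin{lem}\label{lem:sym}
The subgroupoid $\cS$ is closed if and only if \textup{(A)} holds. Every point of $\cI\setminus\cS$ is isolated in $\cG$, and every compact set contains only finitely many of these points.
\end{lem}

\begin{proof}
The closure of $\cS$ lies in the isotropy of degree zero, which is covered by the sets $\cZ(\mu,g,\mu)$. The homeomorphism $x\mapsto[\mu,g,\mu;x]$ identifies $\Fix(g)^\circ\cap s(\mu)E^\infty$ with $\cS\cap\cZ(\mu,g,\mu)$. This gives the first assertion.

If $|\mu|>|\nu|$, the equation $\mu(g\cdot x)=\nu x$ determines $x(0,k+1)$ from $x(0,k)$ for every $k$. So a basic bisection of positive degree contains at most one isotropy element. By inversion the same holds in negative degree, and the second assertion follows.
\end{proof}

\begin{lem}\label{lem:semidirect}
Let $\theta$ be an automorphism of a countable abelian group $N$. The relative commutant of $C^*(N)$ in $C^*(N\rtimes_\theta\Z)$ is a Cartan subalgebra. If $N$ is torsion-free, it is the $C^*$-algebra of the centralizer of $N$.
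\end{lem}

\begin{proof}
We have $C^*(N\rtimes_\theta\Z)=C(\widehat N)\rtimes\Z=C^*_r(\cH(\widehat N,\widehat\theta))$. Each $\Per_n$ is a closed subgroup of $\widehat N$, so its interior is empty or equal to $\Per_n$. Apply Theorem~\ref{thm:known} and Lemma~\ref{lem:DR}. If $N$ is torsion-free, then $\widehat N$ is connected. Hence $\Per_n^\circ$ is $\widehat N$ when $\theta^n=\mathrm{id}$ and is empty otherwise, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1)$\Rightarrow$(2). By Lemma~\ref{lem:sym}, $\cI$ is closed. By Theorem~\ref{thm:known}, there is a faithful conditional expectation onto $C^*_r(\cI)$, and $\cM\subseteq C^*_r(\cI)$. Since $\cI$ is a group bundle, restriction to the fibres gives homomorphisms $b\mapsto b_x\in C^*_r(\cI(x))$ on $C^*_r(\cI)$, and $\|b\|=\sup_x\|b_x\|$.

The set $\Lambda=s(\cI\setminus\cS)$ consists of isolated points of $E^\infty$. So the $c_0$-sum $J=\bigoplus_{x\in\Lambda}C^*_r(\cI(x))$ is an ideal of $C^*_r(\cI)$. The closed subalgebra $C^*_r(\cS)+J$ contains $C_c(\cI)$ by Lemma~\ref{lem:sym}, so it equals $C^*_r(\cI)$.

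For $x\in\Lambda$, the cocycle $c$ maps $\cI(x)$ onto a nonzero subgroup of $\Z$ with kernel $\cS(x)$. Hence $\cI(x)=\cS(x)\rtimes_{\theta_x}\Z$ for some automorphism $\theta_x$. Let $\cM_x\subseteq C^*_r(\cI(x))$ be the Cartan subalgebra from Lemma~\ref{lem:semidirect}, with expectation $\Psi_x$. As $C^*_r(\cS)$ is abelian,
\begin{equation}\label{eq:M}
\cM=C^*_r(\cS)+(J\cap\cM)=C^*_r(\cS)+\bigoplus_{x\in\Lambda}\cM_x.
\end{equation}
This algebra is abelian. Being the relative commutant of one of its subalgebras, it is maximal abelian.

For $b\in C^*_r(\cS)$ and $j\in J$, put $\Psi(b+j)=b+(\Psi_x(j_x))_{x\in\Lambda}$. The fibre of this element is $\Psi_x((b+j)_x)$ at $x\in\Lambda$, and $(b+j)_x$ elsewhere. Thus $\Psi$ is a well-defined faithful conditional expectation of $C^*_r(\cI)$ onto $\cM$. Composing with the expectation onto $C^*_r(\cI)$ gives one on $\cO_{G,E}$.

For regularity, let $z$ be the indicator function of a compact open bisection. Since $\cS$ is normal, $z$ normalizes $C^*_r(\cS)$, and $zz^*\in C^*_r(\cS)$. For $m\in\cM$ and $b\in C^*_r(\cS)$,
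\[
b\,zmz^*=z(z^*bz)mz^*=zm(z^*bz)z^*=zmz^*\,b.
\]
So $z\cM z^*\subseteq\cM$, and the same holds for $z^*$. These elements $z$ generate $\cO_{G,E}$, so $\cM$ is Cartan. Every abelian algebra containing $C^*_r(\cS)$ lies in $\cM$, which proves uniqueness.

(2)$\Rightarrow$(3) holds because $C^*_r(\cS)\subseteq\cM$.

(3)$\Rightarrow$(1). We adapt the proof of \cite[Proposition~4.1]{BNRSW}. Let $\Psi$ be the expectation onto a Cartan subalgebra containing $C^*_r(\cS)$. Let $\gamma\in\overline\cS$, and let $B$ be a compact open bisection containing $\gamma$. For each compact open $B'\subseteq B\cap\cS$ we have
\[
1_{r(B')}\Psi(1_B)=\Psi(1_{B'})=1_{B'}.
\]
So $\Psi(1_B)$ equals $1$ on $B\cap\cS$, and by continuity it equals $1$ at $\gamma$. It commutes with $C(E^\infty)$, so $\gamma\in\cI$ by Theorem~\ref{thm:known}(1). Since $c(\gamma)=0$, we get $\gamma\in\cS$. Thus $\cS$ is closed and (A) holds.

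It remains to prove the last two assertions. Suppose that (A) holds and $G$ is torsion-free. The centralizer of $\cS$ in $\cI$ is open by Lemma~\ref{lem:sym}, and its algebra is $\cM$ by \eqref{eq:M} and Lemma~\ref{lem:semidirect}. In particular, $\cM=C^*_r(\cS)$ if and only if every $\theta_x$ has infinite order. We must show that for $G=\Z$ this is (B).

Since $E$ is finite, the isolated infinite paths are those of the form $\mu C^\infty$ with $C$ a cycle without entrance. They all lie in $\Lambda$. The order of $\theta_x$ is constant along orbits, so take $x=C^\infty$. The stabilizer $\langle a^p\rangle$ of $r(C)$ fixes $C$, and $a^p|_C=a^{pR}$ for an integer $R$, which is nonzero by pseudo-freeness. For $g\in\langle a^p\rangle$,
\[
[C^k,g,C^k;x]=[C^{k+1},g^R,C^{k+1};x].
\]
Hence $\cS(x)\cong\Z[1/R]$, and conjugation by $[C,1,r(C);x]$ is division by $R$. This conjugation is a nonzero power of $\theta_x$. So $\theta_x$ has infinite order exactly when $R\ne\pm1$.
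\end{proof}

\begin{exa}
Let $E$ have three loops $e_0,e_1,e_2$ at a vertex $v$, two loops at a vertex $w$, and one edge $f$ with source $w$ and range $v$. Let $a$ act genuinely by exchanging $e_1$ and $e_2$ and fixing all other edges. The open sets $e_0^nfE^\infty$ lie in $\Fix(a)$ and accumulate at $e_0^\infty\notin\Fix(a)^\circ$, so (A) fails. There are no isolated paths, so $\cI=\cS$. By Theorem~\ref{thm:known}(1), a maximal abelian subalgebra containing $C(E^\infty)$ commutes with $C^*_r(\cS)$, and hence contains it. By Theorem~\ref{main2}, no Cartan subalgebra of $C^*(E)\rtimes\Z$ contains $C(E^\infty)$.

Theorem~\ref{main1} still applies. Form a new Cuntz--Krieger family by replacing $s_{e_1},s_{e_2}$ with $(s_{e_1}\pm s_{e_2})/\sqrt2$. Each member of this family commutes with $u_a$ up to sign. So its diagonal and $u_a$ generate an abelian algebra. This algebra contains the elements \eqref{eq:Delta}, and it therefore equals the Cartan subalgebra $\cD$.
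\end{exa}

\section{Non-Hausdorff actions of $\Z$}\label{sec:nonH}

In this section $G=\Z$ and $E$ is finite, so every $H_v$ is infinite cyclic. The two propositions below prove Theorem~\ref{main3}.

\subsection{Exceptional cycles}
By \eqref{eq:orbits}, a path $e_1\cdots e_n$ in $F$ has exactly $n_{e_1}\cdots n_{e_n}$ lifts with any given range in $G\cdot r(e_1)$. By Lemma~\ref{lem:lift}, if $x$ is any lift of $y\in F^\infty$, then $N_y$ consists of the elements that strongly fix a prefix of $x$.

\begin{prop}
The algebra $\cD$ is Cartan in $\cO_{\Z,E}$ if and only if $E$ has no exceptional cycle.
\end{prop}

\begin{proof}
Let $C$ be exceptional, with $g$ as in the definition. By Proposition~\ref{prop:formula} we may assume that $v=r(C)\in F^0$. Let $\alpha$ be the image of $C$ in $F$, and put $n=|C|$ and $y=\alpha^\infty$. Since $g|_{C^j}=g$ for all $j$, we have $g\notin N_y$. It follows that $C^\infty$ is the only lift of $y$ with range $v$, and that $g\in N_{y'}$ for every other $y'\in vF^\infty$. So $n_e=1$ along $\alpha$. Then $\phi_\alpha$ is an endomorphism of $H_v$ fixing $g$, hence the identity. Therefore $X_y\cong\widehat H_v$ is a circle contained in $\Per_n$.

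By Lemma~\ref{lem:fibre}, the nonempty open set $\{\xi\in X_v:\xi_0(g)\ne1\}$ lies in $X_y$, so $O_y\ne\emptyset$. Since $C$ has an entrance, there is $y'\ne y$ in $vF^\infty$. The identity elements of the groups $X_{\alpha^jy'}$ lie outside $X_y$ and converge to its identity element, which is therefore not in $O_y$. Thus $O_y$ is a nonempty proper open subset of a circle. It is not closed, and $\cD$ is not Cartan by Proposition~\ref{prop:criterion}.

Conversely, suppose that $\cD$ is not Cartan. Then $O_y$ fails to be closed for some $n$ and some $y=\alpha^\infty$ with $|\alpha|=n$. Put $v=r(\alpha)$. By Lemma~\ref{lem:periodic}, $y$ is not isolated and $n_e=1$ along $\alpha$. So $\phi=\phi_\alpha$ is an endomorphism of $H_v$, and $\xi\mapsto(\xi_{jn})_j$ identifies $X_y$ with the connected group $\varprojlim(\widehat H_v,\widehat\phi)$. Lemma~\ref{lem:periodic} now gives $X_y\subseteq\Per_n$. Since $X_y$ has a non-closed subset, it is not a point. So $\phi$ is nontrivial, hence injective, and $\xi_0$ takes every value in $\widehat H_v$. From $\xi_0=\xi_n\circ\phi=\xi_0\circ\phi$ we obtain $\phi=\mathrm{id}$.

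Take $\xi\in O_y$. For large $j$, every point of $X$ that agrees with $\xi$ up to the entry $\xi_{jn}=\xi_0$ lies in $O_y$, and hence over $y$. By Lemma~\ref{lem:fibre}, this forces $\xi_0\notin N_{y'}^\perp$ for all $y'\in vF^\infty\setminus\{y\}$. In particular, these groups $N_{y'}$ are nontrivial. The compact set $K=vF^\infty\setminus\alpha F^\infty$ is thus covered by finitely many open sets $\{y':h_i\in N_{y'}\}$ with $h_i\ne1$. Let $g\ne1$ be a common power of the $h_i$. Every $y'\in vF^\infty\setminus\{y\}$ has the form $\alpha^jy''$ with $y''\in K$. As $\phi=\mathrm{id}$, we get $g\in N_{y'}$ for all such $y'$.

Finally, for $w\in G\cdot v$, let $\mu_w$ be the unique lift of $\alpha$ with range $w$. The map $w\mapsto s(\mu_w)$ is equivariant, so it permutes the finite orbit $G\cdot v$. Hence the unique lift of $y$ with range $v$ is $C^\infty$, where the cycle $C$ lifts a power of $\alpha$. By Lemma~\ref{lem:lift}, $g\cdot C=C$, $g|_C=g$, and $g$ strongly fixes a prefix of every other path in $vE^\infty$. Since $y$ is not isolated, $C$ has an entrance. So $C$ is exceptional.
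\end{proof}

\subsection{An algebra with no Cartan subalgebra}
Let $E$ have a loop $e$ at a vertex $v$, a loop $l$ at a vertex $w$, and an edge $f$ with source $w$ and range $v$. Let $\Z$ act trivially, with
\[
a|_e=a,\qquad a|_f=a|_l=1.
\]
The loop $e$ is exceptional. Condition (H) fails, because every path $e^nf$ is a minimal strongly fixed path for $a$. The algebra $\cO_{\Z,E}$ is the Katsura algebra of the matrices
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The obstruction below is that a normal Fredholm operator has index zero. Kopsacheilis and Sibbel \cite{KS} use the same fact to show that the Toeplitz algebra has no $C^*$-diagonal.

\begin{prop}
For this self-similar graph, no maximal abelian subalgebra of $\cO_{\Z,E}$ is the range of a conditional expectation.
\end{prop}

\begin{proof}
Put $u=u_a$. From $us_l=s_l$ and $p_w=s_ls_l^*$ we get $up_w=p_w=p_wu$. Hence $us_f=s_f=s_fu$ and $us_l=s_l=s_lu$. Also $us_e=s_eu$, so $u$ is central. Let $L$ be the ideal generated by $p_w$; then $(1-u)L=0$. The quotient by $L$ is universal for the two commuting unitaries $u$ and $s_e$, so it is $C(\T^2)$. There $1-u$ is not a zero divisor. Therefore
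\begin{equation}\label{eq:L}
L=\{b\in\cO_{\Z,E}:(1-u)b=0\}.
\end{equation}
All commutators lie in $L$, so $(1-u)s_e$ is central.

Suppose that $\Psi$ is a conditional expectation onto a maximal abelian subalgebra. That subalgebra contains the centre, so
\[
(1-u)\Psi(s_e)=\Psi((1-u)s_e)=(1-u)s_e.
\]
By \eqref{eq:L}, the normal element $\Psi(s_e)$ differs from $s_e$ by an element of $L$.

Represent $\cO_{\Z,E}$ on $\ell^2(\{l^\infty\}\cup\{e^nfl^\infty:n\ge0\})$ by $\pi(u)=1$ and $\pi(s_\mu)\delta_x=\delta_{\mu x}$, read as zero when $s(\mu)\ne r(x)$. The projection $\pi(p_w)$ has rank one, so $\pi(L)$ consists of compact operators. The operator $\pi(s_e)$ is the direct sum of the unilateral shift and a one-dimensional zero operator, and has index $-1$. Hence $\pi(\Psi(s_e))$ is a normal Fredholm operator of index $-1$, which is impossible.
\end{proof}

\end{document}
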